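\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, enumerate}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\Sol}{Sol}
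\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\inn}{inn}

\begin{document}
\title[Algebraic group shifts over countable groups]{Finiteness properties of algebraic group shifts over arbitrary countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable group and let $V$ be an algebraic group over an algebraically closed field or a compact Lie group. We attach to $V$ an explicit set of rings $R$ and prove two criteria. The shift $V^G$ satisfies the descending chain condition on group subshifts if and only if the group rings $R[G]$ are Noetherian. Homomorphisms of alphabets with kernel $V$ preserve group subshifts of finite type if and only if the same group rings are coherent. The case of polycyclic-by-finite $G$ gives back theorems of Kitchens--Schmidt and Phung. Beyond that case, we find that sofic group subshifts are of finite type over free groups, surface groups and Baumslag--Solitar groups, among others. We also prove that group cellular automata with finite alphabets over virtually free groups are stable.
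\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Notation}
For sets $A$ and $E \subset X$ and for $\Sigma \subset A^X$, we write $\Sigma_E \coloneqq \{x\vert_E \colon x \in \Sigma\}$. We work in either of two settings. In the first, an \emph{alphabet} is a reduced algebraic group, not necessarily affine or connected, over a fixed algebraically closed field $K$ of characteristic $p \geq 0$. It is identified with its group of $K$-points and carries the Zariski topology. In the second, an \emph{alphabet} is a compact Lie group. Homomorphisms of alphabets are algebraic, respectively continuous. Finite groups belong to both settings. Modules, Noetherianity and coherence are on the left. Thus a ring is \emph{coherent} if its finitely generated left ideals are finitely presented or, equivalently, if all linear maps between finitely generated free modules have finitely generated kernels.
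\par
Group shifts over a polycyclic-by-finite group have two basic finiteness properties: they satisfy the descending chain condition, and the finite type property passes to images. The aim of this paper is to find, for every alphabet, the exact condition on the acting group under which each of them holds.
\par
Let a countable group $G$, the \emph{universe}, act on a countable set $X$. The main case is $X=G$ with left translations. For a set $A$, the group $G$ acts on $A^X$ by $(gx)(\xi) \coloneqq x(g^{-1}\xi)$. An invariant subset $\Sigma \subset A^X$ is \emph{of finite type} if there is a finite set $D \subset X$, called a \emph{window}, such that
\[
\Sigma = \{x \in A^X \colon (g^{-1}x)\vert_D \in \Sigma_D \text{ for all } g \in G\}.
\]

\begin{definition}[cf.~\cite{phung}]
Let $V$ be an alphabet. A subgroup $\Sigma \subset V^X$ is \emph{pro-closed} if $\Sigma_E$ is closed in $V^E$ for all finite $E \subset X$, and $\Sigma$ contains every $x$ with $x\vert_E \in \Sigma_E$ for all finite $E$. A \emph{group subshift} is a $G$-invariant pro-closed subgroup.
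\end{definition}

For algebraic groups and $X=G$, these are the algebraic group subshifts of \cite{phung}. For compact Lie groups, they are the invariant subgroups which are closed in the Tychonoff topology. A \emph{group cellular automaton} is a map $\tau \colon U^G \to V^G$ of the form $\tau(x)(g) = \mu((g^{-1}x)\vert_E)$, where $E \subset G$ is finite and $\mu \colon U^E \to V$ is a homomorphism of alphabets. The images of group subshifts of finite type under such maps are the \emph{sofic group subshifts} \cite{ccp-sofic}.
\par
The following theorem is due to Kitchens and Schmidt for compact Lie groups and to Phung for algebraic groups.

\begin{theorem}[cf.~\cite{kitchens-schmidt, schmidt, phung}]
\label{t:known}
If $G$ is polycyclic-by-finite and $V$ is an alphabet, then the group subshifts of $V^G$ satisfy the descending chain condition. All of them, and in particular the sofic ones, are of finite type.
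\end{theorem}

The proof is an induction along a polycyclic series of $G$. Related work gives effective versions over $\Z^d$ \cite{beaur-kari} and basis theorems for affine difference algebraic groups with commuting operators \cite{wibmer, mcgrath}. Less is known for general $G$. Salo \cite{salo} shows that the theorem fails if $G$ has a subgroup which is not finitely generated, and leaves open the characterization of the universes for which it holds with finite alphabets. The result closest to ours is due to Ceccherini-Silberstein, Coornaert and Phung \cite{ccp-linear}: for a field $k$, all $k$-linear subshifts over $G$ with finite-dimensional alphabets are of finite type if and only if $k[G]$ is Noetherian. For compact abelian alphabets, the analogous link with $\Z[G]$ is Pontryagin duality \cite{schmidt}.
\par
A non-commutative group subshift has no dual module. We show that it is nevertheless controlled by group rings. Set $\EE_K \coloneqq K$ if $p=0$. If $p>0$, let $\EE_K \coloneqq K[\Phi^{\pm 1}]$ be the skew Laurent polynomial ring with $\Phi a = a^p \Phi$ for $a \in K$.

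\begin{definition}
\label{d:rings}
The \emph{elementary} alphabets are the groups $\Z/\ell\Z$ with $\ell$ prime, the circle $\T$, the groups $\Ga$ and $\Gm$, and the simple abelian varieties. We put $R_A \coloneqq \F_\ell$ for $A=\Z/\ell\Z$ and $R_A \coloneqq \EE_K$ for $A=\Ga$. For the other elementary alphabets, $R_A \coloneqq \Z$ if $A$ has elements of every prime order, and $R_A \coloneqq \Z[1/p]$ otherwise (in which case $p>0$ and only the order $p$ is missing).
\par
A \emph{section} of an alphabet $V$ is a homomorphic image of a closed subgroup of $V$. We set
\[
\RR(V) \coloneqq \{R_A \colon A \text{ is an elementary section of } V\}.
\]
\end{definition}

For instance, $\RR(V) = \{\F_\ell \colon \ell \text{ divides } |V|\}$ if $V$ is finite, and $\RR(V)=\{K\}$ if $V \neq 1$ is unipotent and $p=0$. Our first result is the following.

\begin{theorem}
\label{t:noetherian}
Let a countable group $G$ act on a countable set $X$ and let $V$ be an alphabet. The following conditions are equivalent:
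\begin{enumerate}[\rm (a)]
\item the group subshifts of $V^X$ satisfy the descending chain condition;
\item every group subshift of $V^X$ is of finite type;
\item the permutation module $R[X]$ is a Noetherian $R[G]$-module for every $R \in \RR(V)$.
\end{enumerate}
\end{theorem}

One says that $G$ has the \emph{weak Markov property} \cite{salo}, is of \emph{Markov type} \cite{schmidt}, or is of \emph{algebraic Markov type} \cite{phung} if (a) holds with $X=G$ for all finite groups, all compact Lie groups, or all algebraic groups over all algebraically closed fields, respectively.

\begin{corollary}
\label{c:markov}
A countable group $G$
\begin{enumerate}[\rm (i)]
\item has the weak Markov property if and only if $\F_\ell[G]$ is Noetherian for every prime $\ell$;
\item is of Markov type if and only if $\Z[G]$ is Noetherian;
\item is of algebraic Markov type if and only if $\Z[G]$ is Noetherian and $K[G]$ is Noetherian for every algebraically closed field $K$.
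\end{enumerate}
\end{corollary}

By Hall's theorem, $R[G]$ is Noetherian whenever $R$ is Noetherian and $G$ is polycyclic-by-finite \cite[Theorem~1.5.12]{mcconnell-robson}, so we recover Theorem~\ref{t:known}. Whether any other group has a Noetherian group ring is a long-standing problem, which we do not solve. Corollary~\ref{c:markov} says that non-commutative alphabets and abelian varieties add no obstruction to it. For non-free actions, Theorem~\ref{t:noetherian} applies to many other groups (Example~\ref{ex:sym}).
\par
Our second result shows that the last assertion of Theorem~\ref{t:known} depends on a much weaker condition.

\begin{theorem}
\label{t:coherent}
Let $G$ be a countable group and let $N$ be an alphabet. The following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $R[G]$ is coherent for every $R \in \RR(N)$;
\item if $\pi \colon U \to V$ is a homomorphism of alphabets with kernel $N$ and $\Sigma \subset U^G$ is a group subshift of finite type, then $\pi(\Sigma) \subset V^G$ is of finite type;
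\item if $N' \subset N$ is a closed subgroup, $\Sigma \subset (N')^G$ is a group subshift of finite type and $\tau \colon (N')^G \to V^G$ is any group cellular automaton, then $\tau(\Sigma)$ is of finite type.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{c:sofic}
Over a countable group $G$, all sofic group subshifts are of finite type
\begin{enumerate}[\rm (i)]
\item in the category of finite groups if and only if all the $\F_\ell[G]$ are coherent;
\item in the category of compact Lie groups if and only if $\Z[G]$ is coherent;
\item in the category of algebraic groups over $K$ if and only if $\Z[G]$ and $\EE_K[G]$ are coherent.
\end{enumerate}
\end{corollary}

Let $\TT$ be the smallest class of countable groups with the following properties. It contains the polycyclic-by-finite groups, it is closed under passing to subgroups and to overgroups of finite index, and it contains every countable group acting without inversions on a tree with vertex stabilizers in $\TT$ and polycyclic-by-finite edge stabilizers. It includes virtually free groups, surface groups, Baumslag--Solitar groups, and direct products of a free group with $\Z^d$.

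\begin{corollary}
\label{c:examples}
If $G \in \TT$, then every sofic group subshift over $G$, with algebraic or compact Lie alphabets, is of finite type. The same holds over every one-relator group in the category of unipotent groups in characteristic zero.
\end{corollary}

It is asked in \cite[Section~1]{phung} whether any of the finiteness results obtained there holds over a universe that is not polycyclic-by-finite. Corollary~\ref{c:examples} gives a positive answer for \cite[Corollary~1.8]{phung}, with finitely generated and even non-amenable universes. For finite alphabets, we also obtain a chain condition over virtually free groups, and with it the result on limit sets \cite[Corollary~1.10]{phung}.

\begin{theorem}
\label{t:stable}
Let $G$ be a finitely generated virtually free group, let $U, V$ be finite groups, and let $\Sigma \subset U^G$ be a group subshift of finite type. Then the images of $\Sigma$ under group cellular automata $U^G \to V^G$ satisfy the descending chain condition. In particular, if a group cellular automaton $\tau \colon U^G \to U^G$ preserves $\Sigma$, then $\tau^{n+1}(\Sigma) = \tau^n(\Sigma)$ for some $n$, and the limit set $\bigcap_n \tau^n(\Sigma)$ is of finite type.
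\end{theorem}

Here the finiteness of the alphabets cannot be dropped (Example~\ref{ex:unstable}).
\par
Our method is to decompose the alphabet instead of the universe. Section~\ref{s:prelim} recalls a compactness principle and the structure of alphabets. Section~\ref{s:pieces} describes pro-closed subgroups over elementary and simple alphabets, and Theorem~\ref{t:noetherian} follows in Section~\ref{s:noetherian}. The main work is in Section~\ref{s:coherent}, where we prove Theorem~\ref{t:coherent} by removing the kernel one layer at a time. Commutative layers lead to linear systems with constant coefficients, while semisimple layers require no hypothesis on $G$. Section~\ref{s:stable} proves Theorem~\ref{t:stable} with an integer-valued version of Bowen's $f$-invariant.

\section{Preliminaries}
\label{s:prelim}

In both settings, the closed subgroups of an alphabet satisfy the descending chain condition, their images and preimages under homomorphisms are closed, and quotients by closed normal subgroups are alphabets. The identity component of $V$ is denoted by $V^0$. If $V'$ is a section of $V$, then $\RR(V') \subset \RR(V)$.

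\subsection{Systems of coset conditions}
The next two lemmata repackage the inverse limit arguments of \cite{ccp-sofic, phung}. Let $V$ be an alphabet and $X$ a countable set. A \emph{coset condition} on $x \in V^X$ has the form $x\vert_E \in C$, where $E$ is finite and $C$ is a coset of a closed subgroup of $V^E$. For a set $J$ of coset conditions, $\Sol(J) \subset V^X$ is the set of common solutions.

\begin{lemma}
\label{l:compact}
For every finite $E \subset X$ there is a finite $J' \subset J$ with $\Sol(J)_E = \Sol(J')_E$. In particular, $J$ has a solution if all its finite subsets do.
\end{lemma}

\begin{proof}
We may assume that all finite subsets $J'$ have solutions. The sets $\Sol(J')_E$ then form a downward directed family of cosets of closed subgroups of $V^E$. A strict inclusion of cosets gives a strict inclusion of subgroups, so the family has a least member $P_E$. For finite sets $E \subset F$, a single $J'$ realizes both $P_E$ and $P_F$, hence $P_F \to P_E$ is onto. Along an exhaustion of $X$, any element of $P_E$ therefore extends to some $x$ with $x\vert_F \in P_F$ for all finite $F$. Such an $x$ solves $J$.
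\end{proof}

Call a map $U^X \to V^Y$ a \emph{local homomorphism} if each of its coordinates factors through a homomorphism of alphabets $U^E \to V$ with $E$ finite.

\begin{lemma}
\label{l:proclosed}
\begin{enumerate}[\rm (i)]
\item A subgroup defined by conditions $x\vert_{E_j} \in W_j$, with $E_j$ finite and $W_j$ a closed subgroup, is pro-closed.
\item Intersections of pro-closed subgroups are pro-closed, and so are their images and preimages under local homomorphisms.
\item If $(\Sigma_n)$ is a descending sequence of pro-closed subgroups with intersection $\Sigma$ and $E$ is finite, then $\Sigma_E = (\Sigma_n)_E$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (iii) are immediate from Lemma~\ref{l:compact}, and (i) covers intersections and preimages. Let $\tau$ be a local homomorphism and $\Sigma$ pro-closed. For finite $F$, the group $\tau(\Sigma)_F$ is a homomorphic image of some $\Sigma_E$, so it is closed. If $y\vert_F \in \tau(\Sigma)_F$ for all finite $F$, then the coset conditions expressing $x \in \Sigma$ and $\tau(x)=y$ are finitely solvable. Hence $y \in \tau(\Sigma)$.
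\end{proof}

\subsection{Windows and descending chains}

\begin{lemma}[cf.~\cite{schmidt, phung}]
\label{l:sft-chain}
A group subshift $\Sigma \subset V^X$ is of finite type if and only if every descending sequence of group subshifts with intersection $\Sigma$ stabilizes.
\end{lemma}

\begin{proof}
If $\Sigma = \bigcap \Sigma_n$ has window $D$, then $(\Sigma_n)_D = \Sigma_D$ for large $n$, which forces $\Sigma_n \subset \Sigma$. Conversely, let $(E_n)$ be an increasing exhaustion of $X$ by finite sets. The group subshifts of finite type $\{x \colon (g^{-1}x)\vert_{E_n} \in \Sigma_{E_n} \text{ for all } g\}$ decrease to $\Sigma$, so one of them equals $\Sigma$.
\end{proof}

A finite set containing a window is a window. When $X=G$, we always assume that windows contain $1$. For a map of sets $\pi \colon B \to C$, applied coordinatewise, the preimage of a subset of finite type of $C^G$ is of finite type. Conversely, an invariant subset of $\pi(B)^G$ is of finite type if its preimage is. Hence, for a homomorphism of alphabets $\pi \colon U \to V$ with kernel $N$ and a group subshift $\Sigma \subset U^G$,
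\begin{equation}
\label{e:saturation}
\pi(\Sigma) \text{ is of finite type} \iff N^G\Sigma \text{ is of finite type}.
\end{equation}
Kernels are always taken with their reduced structure. By \eqref{e:saturation}, inseparability plays no role.

\subsection{Structure of alphabets}
We call an alphabet \emph{simple} if it is non-abelian and simple as an abstract group. Such an alphabet is finite or connected. We call an alphabet \emph{semisimple} if, as an abstract group, it is the direct product of finitely many simple closed subgroups. The normal subgroups of a semisimple alphabet are its subproducts.

\begin{lemma}
\label{l:structure}
Every alphabet $V$ has a finite series of closed subgroups, invariant under all automorphisms of the alphabet $V$, whose factors are commutative or semisimple. Every commutative alphabet has a finite series of closed subgroups with elementary factors. If $V \neq 1$, then $\RR(V) \neq \varnothing$.
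\end{lemma}

\begin{proof}
The finite group $V/V^0$ has a characteristic series with characteristically simple factors, and these are commutative or semisimple. In the Lie setting, the quotient of $V^0$ by its center is a product of centerless connected compact Lie groups with simple Lie algebras, which are abstractly simple \cite{hofmann-morris}. In the algebraic setting, let $L$ be the largest connected affine closed subgroup of $V$. By Chevalley's theorem, $V^0/L$ is an abelian variety \cite{milne}. In $L$, take the radical $L'$, its derived series, and the preimage of the center of $L/L'$. The top factor is semisimple in our sense, because an almost simple algebraic group over $K$ is abstractly simple modulo its center \cite[27.5, 29.5]{humphreys}.
\par
If $V$ is commutative, then $V^0$ is a power of $\T$, or an extension of an abelian variety by the product of a torus and a connected unipotent group. This gives the second assertion. For the third, apply the second to the closure of a nontrivial cyclic subgroup.
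\end{proof}

\section{Elementary and simple alphabets}
\label{s:pieces}

\subsection{Duality}
Let $A$ be an elementary alphabet, written additively, and let $R = R_A$. Then $A$ is an $R$-module, where $\Phi$ acts on $\Ga$ by $a \mapsto a^p$. Any finitely many elements of $R$ act as endomorphisms of the alphabet $A$ after left multiplication by a common unit, namely $1$ or a power of $p$ or of $\Phi$. The pairing
\[
\langle f, x \rangle \coloneqq \sum_{\xi} f_\xi \, x(\xi), \qquad f = \sum_\xi f_\xi \, \xi \in R[X], \quad x \in A^X,
\]
is $G$-invariant and identifies $A^X$ with $\Hom_R(R[X], A)$. We write $\perp$ for annihilators on either side. The following lemma extends the dualities used in \cite{schmidt, ccp-linear}.

\begin{lemma}
\label{l:duality}
\begin{enumerate}[\rm (i)]
\item If $M \subset R[X]$ is an $R[G]$-submodule, then $M^\perp$ is a group subshift and $M^{\perp\perp} = M$. Moreover, $M^\perp$ is of finite type if and only if $M$ is finitely generated.
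\item If $A$ is not an abelian variety, then $\Sigma^{\perp\perp} = \Sigma$ for every pro-closed $\Sigma \subset A^X$.
\item Let $f_1, \dots, f_r \in R[G]$, and let $M \subset R[G]^r = R[G \times \{1, \dots, r\}]$ be the kernel of the map $(a_i) \mapsto \sum a_i f_i$. Then $M^\perp$ is the image of
\[
\varphi \colon A^G \to (A^r)^G, \qquad \varphi(x)(g) \coloneqq (\langle g f_i, x\rangle)_{1 \leq i \leq r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R$ is a principal left ideal domain and every nonzero element of $R$ acts surjectively on $A$. By Baer's criterion, $A$ is an injective module. It also contains a copy of every simple module. This is clear when $R$ is a field, $\Z$ or $\Z[1/p]$. In $K[\Phi^{\pm 1}]$, a nonzero non-unit is a unit times $a_0 + \dots + a_d\Phi^d$ with $a_0a_d \neq 0$ and $d \geq 1$, and the separable polynomial $\sum a_i t^{p^i}$ has a nonzero root. It follows that homomorphisms to $A$ separate the points of every $R$-module.
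\par
(i) The group $M^\perp = \Hom_R(R[X]/M, A)$ is pro-closed by Lemma~\ref{l:proclosed}, and $M^{\perp\perp}=M$ by the above. If $M$ is finitely generated, the union of the supports of the generators is a window. In general, $M$ is the union of the finitely generated submodules $M_n$ generated by $M \cap R[E_n]$, where $(E_n)$ exhausts $X$. If $M^\perp = \bigcap M_n^\perp$ is of finite type, then Lemma~\ref{l:sft-chain} gives $M^\perp = M_n^\perp$ for some $n$, so $M=M_n$.
\par
(ii) It suffices to see that, for finite $E$, every closed subgroup $W \subset A^E$ is the common zero set of elements of $R[E]$. For $\Z/\ell\Z$, $\T$ and $\Gm$, this is the usual duality for characters. For $\Ga$, the quotient $A^E/W$ is a vector group \cite[Theorem~3.4.7]{springer}, and homomorphisms $\Ga^E \to \Ga$ are additive polynomials.
\par
(iii) The map $\varphi$ is the transpose of $(a_i) \mapsto \sum a_if_i$, and $\Hom_R(-,A)$ is exact.
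\end{proof}

\subsection{The case of abelian varieties}
\label{s:abelian}
Assertion (ii) fails for a simple abelian variety $A$. As a substitute, consider the ring $\OO \coloneqq R_A \otimes_\Z \End(A)$. It acts faithfully on $A$ and is a free $R_A$-module of finite rank \cite[\S 19]{mumford}. For the pairing of $\OO[X]$ with $A^X$, denote the annihilators by $\Ann(\Sigma) \subset \OO[X]$ and $\Nul(M) \subset A^X$.
\par
Call a pro-closed subgroup $\Sigma$ \emph{connected} if $\Sigma_E$ is connected for all finite $E$. If the alphabet is an abelian variety, then $k\Sigma = \Sigma$ for connected $\Sigma$ and $k \geq 1$, since both sides are pro-closed and have the same finite restrictions. The point of the next lemma is that the constant is uniform. The use of a maximal order is modeled on the theory of kernel ideals \cite{waterhouse}.

\begin{lemma}
\label{l:abelian}
There is an integer $c \geq 1$, depending only on $A$, such that $\Sigma = c \Nul(\Ann(\Sigma))$ for every connected pro-closed $\Sigma \subset A^X$.
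\end{lemma}

\begin{proof}
The ring $\End(A)$ is an order in the division algebra $Q \coloneqq \Q \otimes \End(A)$. It lies in a maximal order $\OO'$, and every finitely generated $\Z$-torsion-free $\OO'$-module is projective \cite[(10.4), (21.5)]{reiner}. Choose $c$ with $c\OO' \subset \End(A)$. Clearly $\Sigma = c\Sigma \subset c\Nul(\Ann(\Sigma))$.
\par
Conversely, let $x \in \Nul(\Ann(\Sigma))$, let $E \subset X$ have $n$ elements, and put $B \coloneqq \Sigma_E \subset A^n$. Let $L \subset Q^n$ be the $\Q$-span of the row vectors in $\End(A)^n$ vanishing on $B$. It is a left $Q$-subspace. As $B$ is divisible, every element of $L \cap \End(A)^n$ vanishes on $B$. The module $(\OO')^n/(L \cap (\OO')^n)$ is projective. Hence there is an $n \times n$ matrix $e$ over $\OO'$ whose rows lie in $L$ and such that $fe=f$ for all $f \in L$.
\par
By Poincar\'e reducibility, $A^n/B$ is isogenous to a power of $A$. So there is a homomorphism $\psi \colon A^n \to A^r$ with $(\Ker \psi)^0 = B$, and its rows lie in $L$. Then $\psi \circ (c-ce) = 0$. The image of the endomorphism $c-ce$ of $A^n$ is connected, so it is contained in $B$. Since the rows of $ce$ belong to $\Ann(\Sigma)$, we get $cx\vert_E = (c-ce)(x\vert_E) \in \Sigma_E$. As $E$ is arbitrary, $cx \in \Sigma$.
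\end{proof}

\subsection{The case of simple groups}
Let $(S_\xi)_{\xi \in Y}$ be non-abelian simple groups and let $\Delta \subset \prod_\xi S_\xi$ be a subgroup which surjects onto every factor. Write $\xi \sim \eta$ if the projections of $\Delta$ to $S_\xi$ and $S_\eta$ have the same kernel. In that case there is a unique isomorphism $\theta_{\eta\xi} \colon S_\xi \to S_\eta$ with $x(\eta) = \theta_{\eta\xi}(x(\xi))$ for all $x \in \Delta$. We have $\theta_{\zeta\eta}\theta_{\eta\xi} = \theta_{\zeta\xi}$. The following fact is known as Scott's lemma \cite{scott}.

\begin{lemma}
\label{l:scott}
For finite $E \subset Y$, the group $\Delta_E$ consists of all $x \in \prod_{\xi \in E} S_\xi$ such that $x(\eta) = \theta_{\eta\xi}(x(\xi))$ whenever $\xi, \eta \in E$ and $\xi \sim \eta$.
\end{lemma}

\begin{proof}
We must show that $\Delta$ surjects onto $S_{\xi_1} \times \dots \times S_{\xi_n}$ when the $\xi_j$ are pairwise inequivalent. The kernels $\Delta^{(j)}$ of the projections are distinct maximal normal subgroups, so $\Delta^{(j)}$ surjects onto $S_{\xi_1}$ for $j \geq 2$. Since $S_{\xi_1}$ is perfect, so does the iterated commutator of $\Delta^{(2)}, \dots, \Delta^{(n)}$, which lies in their intersection. Thus the image of $\Delta$ contains the first factor, and likewise the others.
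\end{proof}

\section{Descending chain condition and Noetherian modules}
\label{s:noetherian}

We say that $V^X$ \emph{has the DCC} if Theorem~\ref{t:noetherian}(a) holds.

\begin{lemma}
\label{l:extension}
If $N \subset V$ is a closed normal subgroup and $N^X$ and $(V/N)^X$ have the DCC, then so does $V^X$. If $V^{X_1}$ and $V^{X_2}$ have the DCC, then so does $V^{X_1 \sqcup X_2}$.
\end{lemma}

\begin{proof}
Consider the projection to $(V/N)^X$, respectively to $V^{X_2}$. Given a descending sequence of group subshifts, its images and its intersections with the kernel are group subshifts by Lemma~\ref{l:proclosed}, so they stabilize. Two nested subgroups with the same image and the same intersection with the kernel are equal.
\end{proof}

\begin{proposition}
\label{p:elementary-dcc}
If $A$ is elementary and $R[X]$ is Noetherian over $R[G]$ for all $R \in \RR(A)$, then $A^X$ has the DCC.
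\end{proposition}

\begin{proof}
By Lemma~\ref{l:duality}(ii), we may assume that $A$ is a simple abelian variety. For $k \geq 1$, the finite group $A[k]$ of $k$-torsion points has composition factors $\Z/\ell\Z$ with $\F_\ell \in \RR(A)$. Hence $A[k]^X$ has the DCC by Lemma~\ref{l:extension}.
\par
Let $(\Sigma_n)$ be a descending sequence of group subshifts of $A^X$. As an $R_A[G]$-module, $\OO[X]$ is a finite direct sum of copies of $R_A[X]$, so it is Noetherian. After discarding finitely many terms, $M \coloneqq \Ann(\Sigma_n)$ is independent of $n$. The module
\[
M' \coloneqq \{f \in \OO[X] \colon kf \in M \text{ for some } k \geq 1\}
\]
is finitely generated, so $mM' \subset M$ for some $m \geq 1$.
\par
Let $\Sigma_n^0$ be the set of $x$ with $x\vert_E \in ((\Sigma_n)_E)^0$ for all finite $E$. Surjective homomorphisms are surjective on identity components, so $(\Sigma_n^0)_E = ((\Sigma_n)_E)^0$. This group is divisible and of finite index in $(\Sigma_n)_E$, whence $\Ann(\Sigma_n^0) = M'$. By Lemma~\ref{l:abelian}, $\Lambda \coloneqq \Sigma_n^0 = c\Nul(M')$ is independent of $n$. Since $m\Sigma_n \subset \Nul(M')$, we have $cm\Sigma_n \subset \Lambda = cm\Lambda$. Therefore
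\[
\Sigma_n = \Lambda + (\Sigma_n \cap A[cm]^X),
\]
and the right-hand side stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:noetherian}]
Lemma~\ref{l:proclosed} and Lemma~\ref{l:sft-chain} give (a)$\iff$(b). Let $q \colon V' \to A$ be a surjection from a closed subgroup of $V$ onto an elementary alphabet. By Lemma~\ref{l:duality}(i), the map $M \mapsto q^{-1}(M^\perp)$ from submodules of $R_A[X]$ to group subshifts of $V^X$ is injective and reverses inclusions. Hence (a)$\implies$(c).
\par
Assume (c) and $V \neq 1$. As $\RR(V) \neq \varnothing$, the set $X$ has finitely many orbits, and each of them satisfies (c). By Lemma~\ref{l:extension}, we may assume that the action is transitive. We use induction on the \emph{size} $(\dim V, |V/V^0|)$, ordered lexicographically. By Lemma~\ref{l:structure}, $V$ has a subnormal series of closed subgroups with elementary or simple factors. In view of Lemma~\ref{l:extension} and Proposition~\ref{p:elementary-dcc}, it remains to treat a simple factor $S$. Being finite or connected, $S$ has size at most that of $V$.
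\par
Let $(\Sigma_n)$ be a descending sequence of group subshifts of $S^X$. By transitivity, $(\Sigma_n)_{\{\xi\}}$ does not depend on $\xi$. If it is a proper subgroup $S'$ for some $n$, then the sequence eventually lies in $(S')^X$ and the induction hypothesis applies.
\par
Otherwise, each $\Sigma_n$ defines a $G$-invariant equivalence relation $\sim_n$ on $X$ as in Lemma~\ref{l:scott}. If $\xi \sim_n \eta$, then $\xi \sim_{n+1} \eta$, with the same isomorphism $\theta_{\eta\xi}$. Fix $R \in \RR(V)$. The kernels of the maps $R[X] \to R[X/{\sim_n}]$ form an ascending sequence of submodules and determine the relations $\sim_n$. So these relations stabilize. By Lemma~\ref{l:scott}, so does $(\Sigma_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:markov}]
Apply the theorem with $X=G$. The ring $\Z$ belongs to $\RR(\T)$, and to $\RR(\Gm)$ if $p=0$. If $\Z[G]$ is Noetherian, so are its quotients $\F_\ell[G]$ and its central localizations $\Z[1/p][G]$. For $p>0$, the ring $\EE_K[G]$ is a skew Laurent extension of $K[G]$ by an automorphism. It is Noetherian if $K[G]$ is \cite[Theorem~1.4.5]{mcconnell-robson}. The converse holds because $I \mapsto \bigoplus_n \Phi^n I$ is injective on left ideals.
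\end{proof}

\begin{example}
\label{ex:sym}
Suppose that $G$ acts $n$-transitively on $\N$ for every $n$, as the group of finitely supported permutations does. Then $V^{\N^k}$ has the DCC for every alphabet $V$ and every $k \geq 1$.
\par
Indeed, $R[\N^k]$ is Noetherian over $R[G]$ for every Noetherian ring $R$, by the following classical argument (cf.~\cite{cohen, ahlbrandt-ziegler}). Order $\N^k$ lexicographically. For a submodule $M$, let $L_a(M) \subset R$ be the left ideal of the coefficients at $a$ of the elements of $M$ supported in $\{b \colon b \leq a\}$. Write $a \preceq b$ if a strictly increasing map $\N \to \N$ sends $a$ to $b$. Such a map preserves the order of $\N^k$ and agrees with an element of $G$ on each finite set, so $L_a(M) \subset L_b(M)$. A strictly ascending sequence $(M_n)$ yields points $a_n$ with $L_{a_n}(M_n) \neq L_{a_n}(M_{n+1})$. By Dickson's lemma, $(a_n)$ has a $\preceq$-increasing subsequence. Along it the ideals $L_{a_n}(M_n)$ increase strictly, which is impossible.
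\end{example}

\section{Sofic group subshifts and coherent rings}
\label{s:coherent}

From now on $X=G$. We call an alphabet $N$ \emph{removable} if $N^G\Sigma$ is of finite type whenever $N$ is embedded as a closed normal subgroup of an alphabet $U$ and $\Sigma \subset U^G$ is a group subshift of finite type. By \eqref{e:saturation}, this is condition (b) of Theorem~\ref{t:coherent}.

\subsection{The case of a commutative kernel}
Let $N$ be a commutative alphabet. For a finite set $D \subset G$ and a closed subgroup $W \subset N^D$, consider the group cellular automaton
\[
\delta_{D,W} \colon N^G \to (N^D/W)^G, \qquad \delta_{D,W}(x)(g) \coloneqq (g^{-1}x)\vert_D \bmod W.
\]
The next lemma makes the ambient group $U$ disappear from the problem.

\begin{lemma}
\label{l:linearization}
Let $N$ be a commutative alphabet.
\begin{enumerate}[\rm (i)]
\item If every $\delta_{D,W}$ has an image of finite type, then $N$ is removable.
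\item If $N_1 \subset N$ is a closed subgroup and $N_1$ and $N/N_1$ are removable, then $N$ is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Sigma \subset U^G$ be a group subshift with window $D$. Put $W \coloneqq \Sigma_D \cap N^D$ and $\delta \coloneqq \delta_{D,W}$. For $u \in N^D\Sigma_D$, the set
\[
\kappa(u) \coloneqq \{v \in N^D \colon vu \in \Sigma_D\}
\]
is a coset of $W$, that is, an element of $N^D/W$. Let $\Omega$ be the set of $y \in U^G$ with $(g^{-1}y)\vert_D \in N^D\Sigma_D$ for all $g$. For $y \in \Omega$, put $\tilde\kappa(y)(g) \coloneqq \kappa((g^{-1}y)\vert_D)$. For $x \in N^G$, we have $xy \in \Sigma$ if and only if $\delta(x) = \tilde\kappa(y)$. Hence
\[
N^G\Sigma = \{y \in \Omega \colon \tilde\kappa(y) \in \delta(N^G)\}.
\]
The map $\tilde\kappa$ need not be a homomorphism, but it is equivariant and $\tilde\kappa(y)(g)$ depends only on $y\vert_{gD}$. So if $F$ is a window for $\delta(N^G)$, then $FD$ is a window for $N^G\Sigma$.
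\par
(ii) Given $D$ and $W$, put $B \coloneqq N^D/W$. The graph of $\delta_{D,W}$ is a group subshift of finite type of $(N \times B)^G$. Its image in $(N/N_1 \times B)^G$ is of finite type, and then so is its image in $B^G$. Now apply (i).
\end{proof}

\begin{proposition}
\label{p:commutative}
If $N$ is commutative and $R[G]$ is coherent for all $R \in \RR(N)$, then $N$ is removable.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:structure} and Lemma~\ref{l:linearization}, it suffices to show that the image $J$ of $\delta = \delta_{D,W}$ is of finite type when $N=A$ is elementary. Put $R \coloneqq R_A$ and $B \coloneqq A^D/W$.
\par
Suppose first that $A$ is not an abelian variety. By Lemma~\ref{l:duality}(ii) and the Noetherianity of $R$, the group $W$ is the common zero set of some $f_1, \dots, f_r \in R[D]$. These define an injection $\iota \colon B \to A^r$, and $\iota \circ \delta$ is the map $\varphi$ of Lemma~\ref{l:duality}(iii). Thus $J = \iota^{-1}(M^\perp)$, where $M$ is the module of relations among the $f_i$. By coherence $M$ is finitely generated, so $J$ is of finite type. In particular, the proposition holds for all finite commutative $N$.
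\par
Now let $A$ be a simple abelian variety. We may assume $B \neq 0$. Choose an isogeny $\beta \colon B \to A^r$ and an integer $m \geq 1$ which kills $\Ker\beta$. We have $\beta\delta(x)(g) = (\langle gf_i, x\rangle)_i$ for some $f_1, \dots, f_r \in \End(A)[D]$. In the notation of Section~\ref{s:abelian}, $M \coloneqq \Ann(\beta(J))$ is the kernel of
\[
\OO[G]^r \to \OO[G], \qquad (a_i) \mapsto \sum a_if_i.
\]
This is a linear map between finitely generated free $R[G]$-modules, so $M$ is finitely generated. Hence $\Lambda \coloneqq \beta^{-1}(\Nul(M)) \subset B^G$ is a group subshift of finite type containing $J$.
\par
Both $J$ and $\beta(J)$ are connected. Lemma~\ref{l:abelian} gives $\beta(c\Lambda) \subset c\Nul(M) = \beta(J)$, so $c\Lambda \subset J + (\Ker\beta)^G$. Therefore
\[
cm\Lambda \subset J = cmJ \subset cm\Lambda.
\]
Thus $J$ is the image of $\Lambda$ under the homomorphism $cm \colon B \to B$, whose kernel $B[cm]$ is finite. If a prime $\ell$ divides the order of this kernel, then $A$ has a point of order $\ell$, since the existence of such a point is invariant under isogeny. So $\RR(B[cm]) \subset \RR(A)$, and $B[cm]$ is removable by the first case. Hence $J$ is of finite type.
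\end{proof}

\subsection{The case of a semisimple kernel}
The two lemmata of this subsection hold for every countable group $G$. In both, $\Sigma \subset U^G$ is a group subshift with window $D$, the subgroup $N \subset U$ is closed and normal, and $\Delta \coloneqq \Sigma \cap N^G$. The first is a form of the invariance of the finite type property under embeddings (cf.~\cite{phung-images}).

\begin{lemma}
\label{l:injective}
If $\Delta$ is trivial, then $N^G\Sigma$ is of finite type.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:compact}, there is a finite set $F \ni 1$ such that $x \in \Sigma$ and $x\vert_F \in N^F$ imply $x(1)=1$. So two elements of $\Sigma$ which agree modulo $N$ on $gF$ agree at $g$.
\par
Let $y \in U^G$, and suppose that for each $g$ some $\sigma_g \in \Sigma$ agrees with $y$ modulo $N$ on $gDF$. Put $x(g) \coloneqq \sigma_g(g)$. For $d \in D$, the configurations $\sigma_g$ and $\sigma_{gd}$ agree modulo $N$ on $gdF$, so $\sigma_g(gd) = x(gd)$. Thus $x\vert_{gD} = \sigma_g\vert_{gD}$ for all $g$. Hence $x \in \Sigma$ and $y \in N^Gx$. This shows that $DF$ is a window.
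\end{proof}

\begin{lemma}
\label{l:semisimple}
If $N$ is semisimple and $\Delta_{\{1\}} = N$, then $D$ is a window for $N^G\Sigma$.
\end{lemma}

\begin{proof}
Write $N = S_1 \times \dots \times S_k$ and $N^G = \prod_{\xi \in Y} S_\xi$, where $Y \coloneqq G \times \{1, \dots, k\}$. We say that $(g,i)$ lies \emph{over} $g$. The group $\Delta$ surjects onto every $S_\xi$, so it defines $\sim$ and $\theta_{\eta\xi}$ as in Lemma~\ref{l:scott}. Call $\xi, \eta$ \emph{adjacent} if $\xi \sim \eta$ and both lie over one translate $gD$.
\par
\emph{Step 1: every class of $\sim$ is connected under adjacency.} Let $C$ be the connected component of $\xi$. Choose $x \in \Delta$ with $x(\xi) \neq 1$, and let $x'$ be equal to $x$ on $C$ and to $1$ elsewhere. Two equivalent indices over $gD$ are both in $C$ or both outside $C$. By Lemma~\ref{l:scott}, $x'\vert_{gD} \in \Delta_{gD} \subset \Sigma_{gD}$ for all $g$, so $x' \in \Delta$. If $\eta \sim \xi$, then $x'(\eta) = \theta_{\eta\xi}(x(\xi)) \neq 1$, whence $\eta \in C$.
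\par
\emph{Step 2: correction of a local solution.} Conjugation by any $y \in U^G$ permutes the simple factors of $N^G$ over each $g$. This gives a permutation $\xi \mapsto y\xi$ of $Y$ and isomorphisms $y_\xi \colon S_\xi \to S_{y\xi}$. For $\xi$ over $g$, both $y\xi$ and $y_\xi$ depend only on $y(g)$. Replacing $y$ with $uy$, where $u \in N^G$, does not change the permutation and replaces $y_\xi$ with $\inn(u(y\xi)) \, y_\xi$, where $\inn$ denotes the inner automorphism. We say that $y$ \emph{respects} a pair $\xi \sim \eta$ if
\begin{equation}
\label{e:respect}
y\xi \sim y\eta \quad \text{and} \quad y_\eta \, \theta_{\eta\xi} = \theta_{y\eta, y\xi} \, y_\xi.
\end{equation}
Elements of $\Sigma$ normalize $\Delta$, so they respect all pairs.
\par
Let $y \in U^G$ satisfy $y\vert_{gD} \in N^{gD}\Sigma_{gD}$ for all $g$. We must show that $y \in N^G\Sigma$. For adjacent $\xi, \eta$, comparison with an element of $\Sigma$ shows that $y\xi \sim y\eta$ and that the equality in \eqref{e:respect} holds up to an inner automorphism of $S_{y\eta}$. This property of a pair is transitive, because $\theta_{\zeta\eta}\theta_{\eta\xi} = \theta_{\zeta\xi}$ and equality up to inner automorphisms is compatible with composition. By Step~1, it holds for all pairs $\xi \sim \eta$.
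\par
Fix a base point $\xi$ in each class. For each $\eta \sim \xi$, choose $u(y\eta) \in S_{y\eta}$ such that
\[
\inn(u(y\eta)) \, y_\eta = \theta_{y\eta, y\xi} \, y_\xi \, \theta_{\xi\eta}.
\]
As $\eta \mapsto y\eta$ is a bijection of $Y$, this defines $u \in N^G$. Put $z \coloneqq uy$. For $\eta, \zeta$ in the class of $\xi$, we get
\[
z_\zeta \, \theta_{\zeta\eta} = \theta_{y\zeta, y\xi} \, y_\xi \, \theta_{\xi\eta} = \theta_{y\zeta, y\eta} \, z_\eta.
\]
So $z$ respects all pairs.
\par
\emph{Step 3: $z$ belongs to $\Sigma$.} Fix $g$ and write $z\vert_{gD} = v \, \sigma\vert_{gD}$ with $v \in N^{gD}$ and $\sigma \in \Sigma$. Let $\xi' \sim \eta'$ lie over $gD$. Then $\xi' = \sigma\xi$ and $\eta' = \sigma\eta$ for a pair $\xi \sim \eta$ over $gD$. Both $z$ and $\sigma$ respect this pair, so
\[
\inn(v(\eta')) \, \theta_{\eta'\xi'} = \theta_{\eta'\xi'} \, \inn(v(\xi')).
\]
As $S_{\eta'}$ has trivial center, $v(\eta') = \theta_{\eta'\xi'}(v(\xi'))$. Lemma~\ref{l:scott} gives $v \in \Delta_{gD}$, hence $z\vert_{gD} \in \Sigma_{gD}$. Since $D$ is a window for $\Sigma$, we conclude that $z \in \Sigma$.
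\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{t:coherent}]
(a)$\implies$(b). Replacing $U$ with $\Sigma_{\{1\}}$ and $N$ with $N \cap \Sigma_{\{1\}}$, we may assume that $\Sigma_{\{1\}} = U$. This assumption persists in quotients of $U$. The terms of the series of $N$ given by Lemma~\ref{l:structure} are normal in $U$, and we factor them out one after the other, using \eqref{e:saturation} and Lemma~\ref{l:proclosed}. We may thus assume that $N$ is commutative or semisimple. The first case is Proposition~\ref{p:commutative}.
\par
In the second case, $\Delta \coloneqq \Sigma \cap N^G$ is normal in $\Sigma$, so $N_1 \coloneqq \Delta_{\{1\}}$ is normal in $U$. Hence $N_1$ is a subproduct of $N$, and $\Sigma \cap N_1^G = \Delta$. By Lemma~\ref{l:semisimple}, the image $\Sigma'$ of $\Sigma$ in $(U/N_1)^G$ is of finite type. The group $\Sigma' \cap (N/N_1)^G$ is the image of $\Delta$, so it is trivial. Lemma~\ref{l:injective} finishes the argument.
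\par
(b)$\implies$(c). The graph of $\tau\vert_\Sigma$ is a group subshift of finite type of $(N \times V)^G$, and its projection to $V^G$ is $\tau(\Sigma)$.
\par
(c)$\implies$(a). Let $q \colon N' \to A$ be a surjection from a closed subgroup of $N$ onto an elementary alphabet, and let $f_1, \dots, f_r$ generate a left ideal of $R_A[G]$. After multiplying the $f_i$ by a unit of $R_A$, the map $\varphi$ of Lemma~\ref{l:duality}(iii) is a group cellular automaton. By (c), the image $M^\perp$ of $\varphi \circ q \colon (N')^G \to (A^r)^G$ is of finite type. By Lemma~\ref{l:duality}(i), the module of relations $M$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sofic}]
By Theorem~\ref{t:coherent}, the condition in each category is that $R[G]$ be coherent for all rings $R$ attached to its alphabets. The ring $\Z$ is attached to $\T$, to $\Gm$ if $p=0$, and to an ordinary elliptic curve if $p>0$. If $\Z[G]$ is coherent, then so are $\Z[1/p][G]$ and $\F_\ell[G]$, since coherence passes to central localizations and to quotients by two-sided ideals which are finitely generated as left ideals.
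\end{proof}

\subsection{Application to groups acting on trees}
The following result goes back to Lam \cite{lam} and {\AA}berg \cite{aberg}. We recall the argument because we need it for the non-commutative ring $\EE_K$.

\begin{lemma}
\label{l:tree}
If $R$ is a Noetherian ring and $G \in \TT$, then $R[G]$ is coherent.
\end{lemma}

\begin{proof}
For polycyclic-by-finite groups, this follows from Hall's theorem. If $H \subset G$ is a subgroup, then $R[G]$ is free over $R[H]$ on both sides. So coherence descends to $R[H]$ by faithful flatness. It ascends when the index is finite, as $R[G]^n$ is then a finitely generated free $R[H]$-module.
\par
Let $G$ act on a tree without inversions, with $R[G_v]$ coherent for all vertices $v$ and $R[G_e]$ Noetherian for all edges $e$. By Chase's theorem \cite{chase}, a ring is coherent if and only if products of flat right modules are flat, and it is enough to test products of copies of the ring. So let $P = R[G]^I$ and let $M$ be a left $R[G]$-module. Tensoring the augmented chain complex of the tree with $M$ gives an exact sequence $0 \to M_1 \to M_0 \to M \to 0$, where
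\[
M_1 = \bigoplus_e R[G] \otimes_{R[G_e]} M, \qquad M_0 = \bigoplus_v R[G] \otimes_{R[G_v]} M,
\]
and the sums run over orbit representatives. As $P$ is flat over every $R[G_v]$, we have $\Tor_1^{R[G]}(P, M_0) = 0$. It remains to show that $P \otimes_{R[G]} M_1 \to P \otimes_{R[G]} M_0$ is injective. Since $M_1^I \to M_0^I$ is injective, it suffices that the natural map $P \otimes_{R[G]} M_1 \to M_1^I$ be injective. This holds if each map
\[
P \otimes_{R[G_e]} M \to (R[G] \otimes_{R[G_e]} M)^I
\]
is injective. A finitely generated $R[G_e]$-submodule $M' \subset M$ is finitely presented, so $P \otimes_{R[G_e]} M' = (R[G] \otimes_{R[G_e]} M')^I$, which embeds in the target. We conclude by passing to the direct limit over $M'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
All rings in Definition~\ref{d:rings} are Noetherian, so the first assertion follows from Lemma~\ref{l:tree} and Theorem~\ref{t:coherent}. For the second, use the theorem of Jaikin-Zapirain and Linton \cite[Theorem~1.1]{jaikin-linton} that $K[G]$ is coherent when $G$ is a one-relator group and $K$ is a field of characteristic zero.
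\end{proof}

\section{Limit sets over virtually free groups}
\label{s:stable}

\subsection{A numerical criterion for the finite type property}
Let $G$ be free on $s_1, \dots, s_r$, with $r \geq 1$, and put $S \coloneqq \{s_1^{\pm 1}, \dots, s_r^{\pm 1}\}$. Let $B_n$ be the set of reduced words of length at most $n$. For a finite group $H$, let $\lambda(H)$ be the number of prime factors of $|H|$, counted with multiplicity. For a group subshift $\Lambda$ with finite alphabet and a finite set $E$, put
\begin{equation}
\label{e:chi}
h(E) \coloneqq \lambda(\Lambda_E), \qquad \chi(E) \coloneqq \sum_{i=1}^r h(E \cup s_iE) - (2r-1)h(E),
\end{equation}
and let $\chi_n(\Lambda) \coloneqq \chi(B_n)$. This is Bowen's functional \cite{bowen-f} with $\lambda$ in place of entropy. The two lemmata below adapt his results on Markov processes and on splittings \cite{bowen-f, bowen-markov}. What we gain is that $\chi$ takes integer values.
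\par
The function $h$ is monotone and translation invariant. The group $\Lambda_{E \cup F}$ is a subgroup of the fiber product of $\Lambda_E$ and $\Lambda_F$ over $\Lambda_{E \cap F}$. By Lagrange's theorem,
\begin{equation}
\label{e:submodular}
h(E \cup F) + h(E \cap F) \leq h(E) + h(F),
\end{equation}
with equality exactly when $\Lambda_{E \cup F}$ is the whole fiber product.

\begin{lemma}
\label{l:chi}
The sequence $(\chi_n(\Lambda))_{n \geq 0}$ is non-increasing. It is bounded below if and only if $\Lambda$ is of finite type.
\end{lemma}

\begin{proof}
For $s \in S$, put $C_{n,s} \coloneqq B_n \cup sB_n$. These $2r$ sets cover $B_{n+1}$ and meet pairwise in $B_n$. Also $B_{n+1} \cap sB_{n+1} = C_{n,s}$. Hence the integers
\begin{align*}
a_n &\coloneqq \sum_{s \in S} h(C_{n,s}) - (2r-1)h(B_n) - h(B_{n+1}), \\
b_{n,s} &\coloneqq 2h(B_{n+1}) - h(C_{n,s}) - h(C_{n+1,s})
\end{align*}
are non-negative. They vanish exactly when $\Lambda_{B_{n+1}}$, respectively $\Lambda_{C_{n+1,s}}$, is the corresponding fiber product. Since $C_{n,s^{-1}} = s^{-1}C_{n,s}$, we have $b_{n,s^{-1}} = b_{n,s}$ and
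\[
\chi_n(\Lambda) - \chi_{n+1}(\Lambda) = a_n + \sum_{i=1}^r b_{n,s_i} \geq 0.
\]
If the sequence is bounded below, then all $a_n$ and $b_{n,s}$ vanish for $n \geq n_0$, say. By induction, a configuration which agrees with an element of $\Lambda$ on each translate of $B_{n_0+1}$ does so on each translate of every $C_{n,s}$ and every $B_n$. So $B_{n_0+1}$ is a window.
\par
Conversely, let $\Lambda$ have a window $D$ of diameter at most $n$. Let $T_s$ be the set of reduced words beginning with $s$. Each translate of $D$ lies in $B_n$ or in a single $T_s$. So if $x_s \in \Lambda$, for $s \in S$, all agree on $B_n$, then the configuration equal to $x_s$ on $B_n \cup T_s$ for every $s$ belongs to $\Lambda$. This gives $a_n=0$. Taking all $x_t$ with $t \neq s$ equal gives $b_{n,s}=0$.
\end{proof}

\begin{lemma}
\label{l:chi-image}
Let $U, V$ be finite groups, let $\Sigma \subset U^G$ be a group subshift, and let $\tau \colon U^G \to V^G$ be a group cellular automaton. Then, for all $m \geq 0$,
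\[
\chi_m(\tau(\Sigma)) \geq \inf_n \chi_n(\Sigma) - 2r\lambda(U).
\]
\end{lemma}

\begin{proof}
Consider the graph of $\tau\vert_\Sigma$, whose coordinates are indexed by $G \sqcup G$. Define $h$ and $\chi$ for this group by \eqref{e:chi}, on finite subsets of $G \sqcup G$. Inequality \eqref{e:submodular} still holds.
\par
We claim that $\chi(E') \leq \chi(E)$ whenever $E' = E \cup \{s\xi\}$ with $\xi \in E$ and $s \in S$. Put $d \coloneqq h(E') - h(E)$. For $t \in S$, monotonicity and \eqref{e:submodular} show that adjoining $s\xi$ to a set containing $E$, or $ts\xi$ to a set containing $tE$, raises $h$ by at most $d$. So $h(E' \cup tE') - h(E \cup tE) \leq 2d$. For $t=s$ this difference is at most $d$, as $s\xi \in sE$. By translation invariance, the same holds for $t=s^{-1}$. Summing over $t = s_1, \dots, s_r$ gives at most $(2r-1)d$, which proves the claim.
\par
By the claim, $\chi(B_n \sqcup B_m) \leq \chi(B_0 \sqcup B_m)$ for all $n$. For large $n$, the pattern $x\vert_{B_n}$ determines $\tau(x)\vert_{B_m}$, so the left-hand side equals $\chi_n(\Sigma)$. The right-hand side is at most $\chi_m(\tau(\Sigma)) + 2r\lambda(U)$.
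\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
We may assume that $G$ is infinite. Let $H$ be a free subgroup of finite index and $T$ a set of representatives for the cosets $Hg$. Under the identification $U^G = (U^T)^H$, group subshifts of finite type and group cellular automata over $G$ become such objects over $H$. So, for the chain condition, we may assume that $G$ is free.
\par
Let $(\Lambda_k)$ be a descending sequence of images of $\Sigma$, with intersection $\Lambda$. For each $m$, Lemma~\ref{l:proclosed}(iii) gives $\chi_m(\Lambda) = \chi_m(\Lambda_k)$ for large $k$. By Lemma~\ref{l:chi-image}, and Lemma~\ref{l:chi} applied to $\Sigma$, these numbers have a lower bound independent of $m$ and $k$. So $\Lambda$ is of finite type by Lemma~\ref{l:chi}, and $(\Lambda_k)$ stabilizes by Lemma~\ref{l:sft-chain}.
\par
For the last assertion, take $\Lambda_k = \tau^k(\Sigma)$. The limit set equals some $\tau^n(\Sigma)$, which is of finite type by Corollary~\ref{c:examples}.
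\end{proof}

\subsection{A counter-example}
Over a free group, Corollary~\ref{c:examples} holds for all alphabets, but Theorem~\ref{t:stable} does not.

\begin{example}
\label{ex:unstable}
Let $G$ be free on $a, b$, and let $V = \T$, or $V = \Gm$ with $p \neq 2$. The group subshift of finite type
\[
\Sigma \coloneqq \{x \in V^G \colon x(g) = x(ga)^2 = x(gb)^2 \text{ for all } g \in G\}
\]
is preserved by $\tau(x) \coloneqq x^2$. If $x = \tau^n(y)$ with $y \in \Sigma$, then $x(a^n) = y(1) = x(b^n)$.
\par
Let $\zeta \in V$ have order $2^{n+1}$. Put $y(a^k) \coloneqq \zeta^{2^{n+1-k}}$ and $y(b^k) \coloneqq 1$ for $0 \leq k \leq n+1$. Since squaring is surjective, $y$ extends edge by edge over the Cayley tree to an element of $\Sigma$. The configuration $x = \tau^n(y)$ satisfies $x(a^{n+1}) = -1$ and $x(b^{n+1}) = 1$, so $x \notin \tau^{n+1}(\Sigma)$. Thus the subshifts of finite type $\tau^n(\Sigma)$ decrease strictly. By Lemma~\ref{l:sft-chain}, the limit set is not of finite type, and by Corollary~\ref{c:examples} it is not a sofic group subshift.
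\end{example}

\end{document}
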